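\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\mU}{\mathcal U}
\newcommand{\mF}{\mathcal F}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}

\title{PBW degenerate Schubert varieties: stabilization and counterexamples}
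\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhlin showed that a PBW degenerate Schubert variety of type $\mathrm A$ can change when the highest weight is replaced by another one with the same support, and asked whether it stabilizes as the weight grows. We show that the answer is positive for all Weyl group elements if at most two coordinates of the weight grow, and negative if three do. For weights with at most two nonzero coordinates the degenerate Demazure module is always the Cartan component. With three growing coordinates the total Betti number of the variety can tend to infinity, so that a single Schubert variety has PBW degenerations of infinitely many homotopy types. For regular weights this happens for almost all permutations. We also show, without computer assistance, that a limit independent of the direction already fails to exist for $\fsl_6$.
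\end{abstract}

\maketitle

\section*{Introduction}

Let $\la=a_1\om_1+\ldots+a_{n-1}\om_{n-1}$ be an integral dominant $\fsl_n$-weight and let $w\in S_n$. The Demazure module $D_{w\la}$ is cyclic over the algebra $\fn$ of strictly upper triangular matrices and hence carries a PBW filtration. The associated graded space $D^a_{w\la}$ is a representation of a vector group $N^a$. The orbit closure $X^a_{w\la}\subset\bP(D^a_{w\la})$ of the generating line is the PBW degenerate Schubert variety.

For the longest permutation one obtains Feigin's degenerate flag variety, which depends only on the support $d(\la)=\{i\mid a_i>0\}$ (\cite{Fe}). The reason is that the degenerate module is the Cartan component in a tensor product of degenerate fundamental modules (\cite{FFL1}). The same holds for triangular $w$ (\cite{Fo}, see also \cite{CFF} and, for type $\mathrm C$, \cite{BFK}) and for multiples of a fundamental weight (\cite{BF}).

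Makhlin~\cite{M} discovered that it fails in general. His main theorem, proved with computer assistance, says that for $w=[6,4,2,5,3,1]$ the weights $(1,1,0,1,1)$ and $(2,1,0,1,1)$ give varieties which are not $N^a$-equivariantly isomorphic. He also reports computations showing that their Euler characteristics differ and that there are no examples with $n\le5$. This leaves open the possibility that the dependence is confined to small weights, and~\cite{M} ends by asking whether $X^a_{w\la}$ stabilizes when $d(\la)$ is fixed and $\la$ goes to infinity in a suitable sense. We know of no later progress on this question.

We show that the answer depends on the number of coordinates $a_i$ which are allowed to grow, and that the threshold lies between two and three. If $|d(\la)|\le2$, then for every $w$ the module $D^a_{w\la}$ is the Cartan component and $X^a_{w\la}$ depends only on $d(\la)$ (Theorem~\ref{twostep}). It follows that $X^a_{w\la}$ stabilizes whenever at most two coordinates grow and the others are fixed (Theorem~\ref{stable}). On the other hand, our main result, Theorem~\ref{main}, provides an explicit $w\in S_{46}$ such that
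\[
\dim H^*(X^a_{w\la};\mathbb Q)\to\infty\quad\text{as}\quad\min(a_9,a_{32},a_{40})\to\infty,
\]
whatever the other coordinates are. Along any such sequence of weights each homotopy type occurs only finitely often. This behavior is typical: for all but an exponentially small proportion of $w\in S_n$ the total Betti number tends to infinity with $\min_i a_i$ (Corollary~\ref{typical}). Finally, Makhlin's own permutation gives at least 15 equivariant isomorphism classes for each of the supports $\{1,2,4,5\}$ and $\{1,\dots,5\}$, and they are told apart by an invariant which is constant along rays (Theorem~\ref{six}).

Our starting point is the familiar duality between the PBW filtration and the order of vanishing at a point (see, for instance,~\cite{FFL2,H}). In Section~\ref{general} we use it to compute one face of the weight polytope of $D^a_{w\la}$ for a class of permutations containing Makhlin's. Section~\ref{cartan} contains the positive results. They rest on Joseph's presentation of Demazure modules and on a filtration due to Feigin, Khoroshkin and Makedonskyi~\cite{FKM}. In Section~\ref{counterex} we find inside the above face the invariants used by Nagata~\cite{N1} to solve Hilbert's fourteenth problem, in the version with nine points in the plane (\cite{St}, see also~\cite{Mu}).

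\section{Preliminaries}

\subsection{PBW degenerate Demazure modules and Schubert varieties}

We work with $\mathfrak{gl}_n(\bC)$, so that weights lie in the lattice $\bZ^n$ with basis $\ep_1,\dots,\ep_n$. Write $\ep_I=\sum_{i\in I}\ep_i$ and $\om_k=\ep_1+\ldots+\ep_k$. The letter $\la$ always denotes a weight $\sum_{k<n} a_k\om_k$ with $a_k\in\bZ_{\ge0}$. Let $e_{i,j}$ be the matrix units and $\fb\supset\fn$ the algebras of upper triangular and strictly upper triangular matrices. Let $B_n$, $N_n$, $T_n$ be the groups of upper triangular, unitriangular and diagonal matrices in $GL_n$.

Every $\nu\in\bZ^n$ is the weight of an extremal vector $v_\nu$ in an irreducible representation, and $D(\nu)=\mU(\fb)v_\nu$ is the corresponding Demazure module. We set $D_{w\la}=D(w\la)$. For $S\subset\{1,\dots,n\}$ we write $GL_S$, $B_S$, $\fb_S$ and $D_S(\nu)$, $\nu\in\bZ^S$, for the analogous objects built from the rows and columns in $S$.

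The PBW filtration is $(D_{w\la})_{\le m}=\mU(\fn)_{\le m}v_{w\la}$. The associated graded space $D^a_{w\la}$ is a cyclic $\Sym(\fn)$-module with generator $v^a_{w\la}$, so the additive group $N^a$ of the vector space $\fn$ acts on it. By definition $X^a_{w\la}\subset\bP(D^a_{w\la})$ is the closure of the $N^a$-orbit of $\bC v^a_{w\la}$. Root vectors annihilating $v_{w\la}$ do not affect the filtration and act by zero on $D^a_{w\la}$, so this agrees with the definition in~\cite{M}.

The \emph{Cartan component} $E_{w\la}$ is the $\Sym(\fn)$-submodule of $\bigotimes_k(D^a_{w\om_k})^{\otimes a_k}$ generated by the product of the generators. The orbit closure in $\bP(E_{w\la})$ depends only on $w$ and $d=d(\la)$. It is denoted $Y_{w,d}$ and is embedded in the degenerate flag variety (\cite[Section 2]{M}).

\subsection{Demazure flags}

A \emph{Demazure flag} of a $B_n$-module is a filtration whose subquotients are Demazure modules. The following three results are needed only in Section~\ref{cartan}.

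\begin{theorem}[\cite{J,P}]\label{joseph}
The $\fb$-module $D(\nu)$ is generated by a vector $v$ of weight $\nu$ with defining relations $e_{i,j}^{\max(0,\nu_j-\nu_i)+1}v=0$ for $i<j$.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{FKM}}]\label{staircase}
Let $Y$ be a finite direct sum of $\fb$-submodules of the standard representation $\bC^n$, i.e.\ a space of staircase matrices with $\fb$ acting on the left. Then every $\Sym^m(Y)$ has a Demazure flag.
\end{theorem}

For the next statement let $B$ and $B'$ be Borel subgroups of a general linear group and put $\Omega=\overline{BB'}$. For a finite-dimensional $B'$-module $M$ let $H^t(M)$ be the $t$th cohomology group of the vector bundle $\Omega\times^{B'}M^*$ on the Schubert variety $\Omega/B'$.

\begin{theorem}[see {\cite[Chapter 3]{BK}} and \cite{vdK}]\label{cohom}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $D$ be a Demazure module and $X\subset\bP(D)$ the corresponding Schubert variety. Then $X$ is normal and $H^0(X,\mathcal O(1))=D^*$.
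\item Let $M$ be a Demazure module with respect to $B'$, viewed inside its irreducible representation. Then $H^0(M)$ is dual to the $B$-submodule generated by $M$, and $H^t(M)=0$ for $t>0$.
\end{enumerate}
\end{theorem}

\section{General observations}\label{general}

For $\xi\in D_{w\la}^*$ consider the function $f_\xi(u)=\xi(uv_{w\la})$ on $N_n$. These functions form a space $V_{w\la}\cong D_{w\la}^*$. We write $\wt f_\xi=\chi$ if $\xi$ vanishes on all weight spaces except that of weight $\chi$. The space $V_{w\om_k}$ is spanned by the minors of $u$ with column set $\{w(1),\dots,w(k)\}$, and the minor with row set $I$ has weight $\ep_I$. Since $v_{w\la}\otimes v_{w\mu}$ generates $D_{w(\la+\mu)}$, we have
\[
V_{w(\la+\mu)}=V_{w\la}V_{w\mu}.
\]

View $f\in\bC[N_n]$ as a polynomial in the entries of $u-1\in\fn$. Its \emph{initial form} is its nonzero homogeneous component of least degree, and $\ord f$ is this degree. Let $V^a_{w\la}\subset\bC[\fn]$ be the span of the initial forms of elements of $V_{w\la}$.

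\begin{proposition}\label{dual}
A functional $\xi$ annihilates $(D_{w\la})_{\le m-1}$ if and only if $\ord f_\xi\ge m$. The space $V^a_{w\la}$ consists of the functions $x\mapsto\zeta(\exp(x)v^a_{w\la})$ with $\zeta\in(D^a_{w\la})^*$. This identifies $V^a_{w\la}$ with $(D^a_{w\la})^*$ compatibly with weights and degrees.
\end{proposition}
\begin{proof}
The substitution $u=\exp(x)$ does not change initial forms, and $f_\xi(\exp x)=\sum_j\xi(x^jv_{w\la})/j!$. The powers $x^j$ with $x\in\fn$ and $j<m$ span $\mU(\fn)_{\le m-1}$, which gives the first claim. A functional annihilating $(D_{w\la})_{\le m-1}$ induces a functional $\zeta$ on the degree $m$ part of $D^a_{w\la}$, and every $\zeta$ arises in this way. Then $\xi(x^mv_{w\la})/m!=\zeta(\exp(x)v^a_{w\la})$.
\end{proof}

Thus $X^a_{w\la}$ is the closure of the image of $\fn$ under the map given by the linear system $V^a_{w\la}$. We also see that $E_{w\la}$ is the quotient of $D^a_{w\la}$ dual to the subspace $\prod_k(V^a_{w\om_k})^{a_k}\subset V^a_{w\la}$.

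The torus $\mathbb T=T_n\times\bC^*$ acts on $D^a_{w\la}$ through the weight and the PBW degree, and it preserves $X^a_{w\la}$.

\begin{definition}
The \emph{weight polytope} $\Delta_{w\la}\subset\mathbb R^n\times\mathbb R$ is the convex hull of the $\mathbb T$-weights of $D^a_{w\la}$. Equivalently, it is the convex hull of the points $(\wt f,\ord f)$ over the nonzero weight vectors $f\in V_{w\la}$.
\end{definition}

Write $b(X)=\sum_i\dim H^i(X;\mathbb Q)$ for the total Betti number.

\begin{proposition}\label{invariants}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The total Betti numbers of $X^a_{w\la}$ and of its normalization are no less than the number of vertices of $\Delta_{w\la}$.
\item If $X^a_{w\la}\cong X^a_{w\mu}$ as $N^a$-varieties, then $\Delta_{w\la}$ and $\Delta_{w\mu}$ have the same normal fan.
\end{enumerate}
\end{proposition}
\begin{proof}
The variety $X=X^a_{w\la}$ is irreducible and spans $\bP(D^a_{w\la})$, so a general point $x\in X$ has a nonzero component in every weight space. For each vertex of $\Delta_{w\la}$, the limit of $x$ under a suitable one-parameter subgroup lies in the projectivization of the corresponding weight space. Hence the fixed locus $X^{\mathbb T}$ has at least as many connected components as there are vertices. The same is true for the normalization, whose fixed locus maps onto $X^{\mathbb T}$. Part (a) now follows from the inequality $b(X^{S^1})\le b(X)$ for circle actions (\cite[Chapter III]{Br}), applied to a general circle in $\mathbb T$.

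For (b) we argue as in~\cite[Section 3]{M}. After composing the isomorphism with an element of $N^a$ we may assume that it matches the base points. It then commutes with $\mathbb T$ on the open orbits, where the action is induced by the action of $\mathbb T$ on $\fn$, and therefore everywhere. The normal fan of $\Delta_{w\la}$ is the fan of the normalization of $\overline{\mathbb Tx}$ for general $x$, so it is preserved.
\end{proof}

We will study $\Delta_{w\la}$ through its faces. Some of them come from smaller permutations.

\begin{proposition}\label{interval}
Let $k_1<\dots<k_m$ be the positions at which $w$ takes values in an interval $\{t+1,\dots,t+m\}$. Put $w'=[w(k_1)-t,\dots,w(k_m)-t]$ and let $\la'$ have coordinates $a'_j=a_{k_j}+\ldots+a_{k_{j+1}-1}$. Then $\Delta_{w\la}$ has a face isomorphic to $\Delta_{w'\la'}$.
\end{proposition}
\begin{proof}
Each weight of $D_{w\la}$ is $w\la$ plus a sum of simple roots. Requiring these to be of the form $\ep_i-\ep_{i+1}$ with $t<i<t+m$ defines a face. A PBW monomial produces such a weight exactly when all of its factors $e_{i,j}$ have $i$ and $j$ in the interval. So the sum of these weight spaces, together with its PBW filtration, is $D_{w'\la'}$.
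\end{proof}

Now suppose that $n=2m$ and that $w(1),\dots,w(m)$ are even. Define subsets of $\{1,\dots,m\}$ by
\[
C_k=\{w(i)/2\mid i\le k\}\ \text{ for }k\le m,\qquad R_k=\{(w(i)+1)/2\mid i>k\}\ \text{ for }k>m.
\]
Denote a point of $N_m\times N_m$ by $(g,h)$. For $k\le m$ let $\mF_{\om_k}$ be the span of the minors of $g$ with column set $C_k$, and for $k>m$ let it be the span of the minors of $h$ with row set $R_k$. Each of these spaces contains $1$. Put $\mF_\la=\prod_k\mF_{\om_k}^{a_k}$, and grade $\bC[N_m\times N_m]$ by
\[
\wt g_{i,j}=\ep_{2i-1}-\ep_{2j-1},\qquad \wt h_{i,j}=\ep_{2i}-\ep_{2j}.
\]

\begin{definition}
Let $Z\subset N_m\times N_m$ be the closure of $\{(tht^{-1},h)\mid t\in T_m,\ h\in N_m\}$. For a polynomial $f\neq0$ let $\rho(f)$ be its multiplicity at a general point of $Z$. Let $\Delta'_\la$ be the convex hull of the points $(\wt f,\rho(f))$ over the nonzero weight vectors $f\in\mF_\la$.
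\end{definition}

\begin{proposition}\label{face}
The face of $\Delta_{w\la}$ on which the sum of the coordinates $1,3,\dots,2m-1$ is maximal is a translate of $\Delta'_\la$.
\end{proposition}
\begin{proof}
For $u\in N_n$ define $m\times m$ matrices by $z_{i,j}=u_{2i-1,2j}$ and $z'_{i,j}=-(u^{-1})_{2i-1,2j}$. They are upper triangular and have the same diagonal.

The weight vectors in $V_{w\la}$ belonging to the face are spanned by products of minors whose row sets contain as many odd numbers as possible. For $k\le m$ these are the minors of $z$ with column set $C_k$. For $k>m$ the row set contains all odd numbers, and Jacobi's formula for complementary minors turns these minors, up to sign, into the minors of $z'$ with row set $R_k$.

Consider these products as polynomials on the space of all pairs $(z,z')$ of upper triangular matrices with a common diagonal $t$. They are homogeneous of degree $e=\sum_k a_k\min(k,n-k)$. For invertible $t$ write $z=gt$ and $z'=th$ with $g,h\in N_m$. The span of the products then consists of the polynomials
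\[
\tilde f(z,z')=t^\chi f(g,h),\qquad f\in\mF_\la,
\]
where the monomial $t^\chi$ depends only on $\la$. Comparing the weights of the minors shows that $\wt\tilde f-\wt f$ also depends only on $\la$. It remains to prove that the function $\tilde f(z(u),z'(u))$ on $N_n$ has order $e+\rho(f)$.

The locus $z=z'$ in $N_m\times N_m\times T_m$ projects onto a dense subset of $Z$, and pulling back along a projection preserves multiplicities at points. So $\rho(f)$ is the order of vanishing of $\tilde f$ along $z=z'$. In other words,
\[
\tilde f(z,z+y)=\sum_{j\ge\rho(f)}\tilde f_j(z,y),\qquad \tilde f_{\rho(f)}\ne0,
\]
where $y$ is strictly upper triangular and $\tilde f_j$ has degree $j$ in $y$ and $e-j$ in $z$. Let $x_1$ and $x_2$ be the principal submatrices of $x=u-1$ on the odd and the even indices. From $u^{-1}=1-x+x^2-\ldots$ we get
\[
z'(u)-z(u)=-(x_1z+zx_2)+\text{terms of degree at least }3.
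\]
For invertible $z$ the product $x_1z$ is an arbitrary strictly upper triangular matrix. Hence a nonzero $\tilde f_j$ stays nonzero after the substitution $y=-(x_1z+zx_2)$, and it contributes a function of order exactly $(e-j)+2j=e+j$. The claim follows.
\end{proof}

\section{Cartan components for two-step flags}\label{cartan}

In this section $w\in S_n$ and $1\le p<q\le n-1$ are arbitrary. We prove the following two theorems.

\begin{theorem}\label{twostep}
For $\la=r\om_p+s\om_q$ we have $D^a_{w\la}\cong E_{w\la}$. Consequently $X^a_{w\la}\cong Y_{w,d(\la)}$.
\end{theorem}

\begin{theorem}\label{stable}
For every integral dominant $\mu$ there is a number $c$ such that for $\la=\mu+r\om_p+s\om_q$ with $r,s\ge0$ the $N^a$-variety $X^a_{w\la}$ depends only on $\min(r,c)$ and $\min(s,c)$.
\end{theorem}

Put
\[
I=w\{1,\dots,p\},\qquad J=w\{p+1,\dots,q\},\qquad K=w\{q+1,\dots,n\},\qquad S=I\cup K.
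\]
Until the end of the section $i$, $j$, $k$ denote elements of $I$, $J$, $K$ respectively. Let $\fx$, $\fy$, $\fz$, $\fz^-$ be the spans of those root vectors in $\fn$ which have the form $e_{j,i}$, $e_{k,j}$, $e_{k,i}$, $e_{i,k}$ respectively. Then $[\fy,\fx]\subset\fz$, the algebras $\fx+\fz$ and $\fy+\fz$ are abelian, and
\[
\fb_S=\fz\oplus(\fb_I\oplus\fb_K)\oplus\fz^-.
\]
The idea is that $\fb_S$ survives the degeneration, so that $D^a_{w\la}$ and $E_{w\la}$ can both be compared with Demazure modules over $\fb_S$.

After a twist by the determinant, $D=D_{w(r\om_p+s\om_q)}$ is generated by $v=v_1\otimes v_2$ in $D_1\otimes D_2$, where
\[
D_1=D(r\ep_I)=\mU(\fx+\fz)v_1,\qquad D_2=D(-s\ep_K)=\mU(\fy+\fz)v_2.
\]
In $D_1$ the PBW degree is determined by the weight. So $D_1^a$ is just $D_1$, with $\fx+\fz$ acting as before and the other root vectors acting by zero. The same goes for $D_2$ and $\fy+\fz$. This proves Theorem~\ref{twostep} when $rs=0$. In general it shows that $E=E_{w\la}$ is the submodule of $D_1^a\otimes D_2^a$ generated by $v_1\otimes v_2$.

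Assume now that $r,s>0$ and put $M_1=\mU(\fx)v_1$, $M_2=\mU(\fy)v_2$. Weights in $\bZ^I$ and $\bZ^K$ are extended to $S$ by zero.

\begin{lemma}\label{flag}
The $\fb_K$-module $M_2$ has a filtration $(M_2^t)$ with subquotients $D_K(\gamma^t)$, where all coordinates of $\gamma^t$ are nonpositive. The modules $D_2^t=\mU(\fb_S)M_2^t$ form a filtration of $D_2$ with subquotients $D_S(\gamma^t)$, generated by the images of the generators of the $D_K(\gamma^t)$. The same holds for the $\fb_I$-module $M_1$ and for $D_1$, with weights $\alpha^t\in\bZ^I$ whose coordinates are nonnegative.
\end{lemma}
\begin{proof}
The diagram automorphism exchanges the two cases, so we treat $M_2$. Call a weight \emph{bad} if one of its coordinates indexed by $K$ is positive. The weights of the irreducible representation containing $D_2$ have no positive coordinates at all.

We have $M_2=D_{J\cup K}(-s\ep_K)$. By Theorem~\ref{joseph}, $M_2=P/P'$, where $P\cong\Sym(\fy)$ is the $\fb_{J\cup K}$-module induced from the line $\bC v_2$ and $P'$ is generated by the vectors $e_{k,j}^{s+1}v_2$. Such a vector is killed by every $e_{j',k'}\in\fn$ with $j'\in J$, $k'\in K$. Indeed, the result has degree $s$, but $(j',k')\ne(j,k)$, so its weight requires $s+1$ factors with first index $k$ or $s+1$ factors with second index $j$. Hence $P'$ is generated over $\fb_K$ by the spaces $\mU(\fy+\fb_J)e_{k,j}^{s+1}v_2$, all of whose weights are bad. As $M_2$ has no bad weights, $P'$ is precisely the $\fb_K$-submodule generated by all vectors of bad weight.

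By Theorem~\ref{staircase} each graded component of $P$ has a Demazure flag over $\fb_K$. Consider two consecutive subquotients, forming an extension
\[
0\to D_K(\beta)\to U\to D_K(\gamma)\to0,
\]
and suppose that $\gamma$ is bad while $\beta$ is not. Lift the generator of $D_K(\gamma)$ to a vector of weight $\gamma$ and apply the relation of Theorem~\ref{joseph} for a pair $k<k'$. The $k$th coordinate of the weight becomes $\max(\gamma_k,\gamma_{k'})+1$, and the coordinates other than $k$ and $k'$ do not change. So the result is a vector of bad weight in $D_K(\beta)$, which must be zero. Thus the extension splits. We may therefore rearrange the flag so that the subquotients with bad $\gamma$ come first. Together they form the given component of $P'$, and the remaining ones give the filtration of $M_2$.

The weights of $M_2$ vanish on $I$, so $M_2$ is killed by $\fb_I$ and by all $e_{i,k}$, whether or not $i<k$. Also, $e_{k,i}^{1-\gamma_k}$ kills any vector of weight $\gamma$ in $M_2$, because the result has bad weight. By Theorem~\ref{joseph}, $D_2^t/D_2^{t-1}$ is a quotient of $D_S(\gamma^t)$. Since $D_2=\mU(\fz)M_2$, it remains to check that $\dim D_2=\sum_t\dim D_S(\gamma^t)$.

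We apply Theorem~\ref{cohom} to $GL_S$ with $B=B_S$, taking for $B'$ the Borel subgroup whose Lie algebra is spanned by $\fb_I$, $\fb_K$ and all $e_{i,k}$. Then $M_2$ is a $B'$-module, and its subquotient $D_K(\gamma^t)$ is the Demazure module for $B'$ with extremal weight $\gamma^t$. Part (b) gives $\dim H^0(M_2)=\sum_t\dim D_S(\gamma^t)$. On the other hand, let $X'\subset\bP(M_2)$ and $X\subset\bP(D_2)$ be the Schubert varieties. The action map $\Omega\times^{B'}X'\to X$ is proper, and it is birational because it identifies $\exp(\fz)\times\exp(\fy)$ with the open cell. By part (a),
\[
H^0(M_2)=H^0(\Omega\times^{B'}X',\mathcal O(1))=H^0(X,\mathcal O(1))=D_2^*.\qedhere
\]
\end{proof}

\begin{lemma}\label{heis}
Fix $k<i$ and let $\fm$ be spanned by $e_{k,i}$ and all $e_{j,i},e_{k,j}\in\fn$. Then $\Sym^{r+s+1}(\fm)$ annihilates the generator $v^a$ of $D^a$.
\end{lemma}
\begin{proof}
It suffices to show that $\mU(\fm)v=\mU(\fm)_{\le r+s}v$. As in Proposition~\ref{dual}, this means that every nonzero function $u\mapsto\xi(uv)$ on $\exp(\fm)$ has order at most $r+s$. Put $x_j=u_{j,i}$, $y_j=u_{k,j}$, $z=u_{k,i}$ and $z'=z-\sum_jx_jy_j=-(u^{-1})_{k,i}$. The functions in question are spanned by the products
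\[
x^\sigma y^\tau z^c(z')^{c'}\quad\text{with}\quad|\sigma|+c\le r,\quad|\tau|+c'\le s.
\]
If $c'>0$ and $|\sigma|+c<r$, then expanding one factor $z'$ expresses the product through others with smaller $c'$. So the products with $c'=0$ or $|\sigma|+c=r$ span. Their initial forms $x^\sigma y^\tau z^{c+c'}$ are pairwise distinct monomials of degree at most $r+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twostep}]
Since $E$ is a quotient of $D^a$, it is enough to prove that
\begin{equation}\label{squeeze}
\dim D^a\le\sum_{t,t'}\dim D_S(\alpha^t+\gamma^{t'})\le\dim E.
\end{equation}

Grade $D$ by height, giving $v$ height $0$, the spaces $\fx$ and $\fy$ height $1$, and $\fz$ height $2$. A monomial of height $h$ with $c$ factors from $\fz$ has PBW degree $h-c$, and $\fz$ is central in $\fx+\fy+\fz$. Therefore
\[
D^a=\bigoplus_{c\ge0}\fz^cD/\fz^{c+1}D.
\]
The algebra $\fb_I+\fb_K$ normalizes $\fz$ and contains $[\fz^-,\fz]$. So it preserves each $\fz^cD$, and $\fz^-$ maps $\fz^cD$ to $\fz^{c-1}D$. We obtain an action of $\fb_S$ on $D^a$ which extends that of $\fz$. The component $D/\fz D$ generates $D^a$ and is killed by $\fz^-$.

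For $f\in\Sym(\fx)$ and $f'\in\Sym(\fy)$ we have $fv=fv_1\otimes v_2$ and $f'v=v_1\otimes f'v_2$, and $f$ commutes with $f'$ on $D^a$. Hence $fv_1\otimes f'v_2\mapsto ff'v^a$ is a well-defined surjection $M_1\otimes M_2\to D/\fz D$ of $(\fb_I+\fb_K)$-modules. Order the pairs $(t,t')$ lexicographically. Lemma~\ref{flag} gives a filtration of $M_1\otimes M_2$ with subquotients $D_I(\alpha^t)\otimes D_K(\gamma^{t'})$, and the images of its terms generate a $\fb_S$-filtration of $D^a$.

Each subquotient of the latter is generated by the class of a vector $v'\in D/\fz D$ of weight $\alpha+\gamma$, where $\alpha=\alpha^t$ and $\gamma=\gamma^{t'}$. We check that this class satisfies the relations of $D_S(\alpha+\gamma)$. For root vectors in $\fb_I$, $\fb_K$ and $\fz^-$ this is clear. Let $e_{k,i}\in\fz$. By its weight, $v'$ is obtained from $v^a$ by applying monomials with $r-\alpha_i$ factors of the form $e_{j,i}$ and $s+\gamma_k$ factors of the form $e_{k,j}$. Multiplication by $e_{k,i}^{\alpha_i-\gamma_k+1}$ brings the number of factors from $\fm$ to $r+s+1$, so $e_{k,i}^{\alpha_i-\gamma_k+1}v'=0$ by Lemma~\ref{heis}. Theorem~\ref{joseph} now gives the first inequality in~\eqref{squeeze}.

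For the second one, note that
\[
E=\mU(\fz)(M_1\otimes M_2)=\mU(\fb_S)(M_1\otimes M_2)\subset D_1\otimes D_2.
\]
By Lemma~\ref{flag}, $D_1\otimes D_2$ has a $\fb_S$-filtration with subquotients $D_S(\alpha^t)\otimes D_S(\gamma^{t'})$. The corresponding subquotient of $E$ is a submodule containing the product of the two generators. The weights $\alpha^t$ and $\gamma^{t'}$ lie in a common Weyl chamber, since the first is nonnegative and supported on $I$ while the second is nonpositive and supported on $K$. So this product generates a copy of $D_S(\alpha^t+\gamma^{t'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Write $V_{r,s}=V_{w(r\om_p+s\om_q)}$ and $W_{r,s}=V^a_{w(\mu+r\om_p+s\om_q)}$. By Theorem~\ref{twostep} the bigraded algebra $R=\bigoplus V^a_{r,s}$ is generated by $V^a_{1,0}$ and $V^a_{0,1}$. In particular it is Noetherian.

Let $N'=\exp(\fx+\fy+\fz)$ and let $N''\subset N_n$ be the subgroup corresponding to the remaining root vectors. Multiplication $N'\times N''\to N_n$ is an isomorphism of varieties whose differential at the unit is the identity. So initial forms may be computed in the matrix entries of $N'$ and $N''$. The spaces $V_{r,s}$ lie in $\bC[N']$ and exhaust it, since $V_{1,0}$ and $V_{0,1}$ both contain $1$ and together contain all the matrix entries. Hence $V_{w\mu}\subset V_{e,e}\otimes U$ for some $e$ and some finite-dimensional graded subspace $U\subset\bC[N'']$. Multiplying by $V_{r,s}$ and taking initial forms we get
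\[
W_{r,s}\subset V^a_{r+e,s+e}\otimes U.
\]
Thus the $R$-module $\bigoplus W_{r,s}$ embeds into $R\otimes U$ and is finitely generated. It follows that for some $c_0$ we have $W_{r+1,s}=V^a_{1,0}W_{r,s}$ whenever $r\ge c_0$, and $W_{r,s+1}=V^a_{0,1}W_{r,s}$ whenever $s\ge c_0$.

By the Segre embedding, the variety defined by a product of linear systems is the closure of the image of $\fn$ in the product of the varieties defined by the factors. Repeating a factor does not change it, so we may take $c=c_0+1$.
\end{proof}

\section{Counterexamples}\label{counterex}

\subsection{Infinitely many degenerations}

In this subsection, unless stated otherwise, $n=46$, $m=23$ and
\[
w=[\,\underbrace{30,32,\dots,46}_{9},\ \underbrace{2,4,\dots,28,\ 29,31,\dots,45}_{23},\ \underbrace{13,15,\dots,27}_{8},\ \underbrace{1,3,\dots,11}_{6}\,].
\]
The descents of $w$ are at $9$, $32$ and $40$. Our main theorem is the following.

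\begin{theorem}\label{main}
For every $b_0$ there is a number $c$ such that $b(X^a_{w\la})>b_0$ for all $\la$ with $a_9,a_{32},a_{40}\ge c$. The same is true for the normalization of $X^a_{w\la}$. In particular, for each $d\supset\{9,32,40\}$ the varieties $X^a_{w\la}$ with $d(\la)=d$ have infinitely many homotopy types, even along a single ray.
\end{theorem}

By Propositions~\ref{invariants} and~\ref{face} it suffices to show that the number of vertices of $\Delta'_\la$ tends to infinity. We will do this by finding a face of $\Delta'_\la$ for each of many exceptional curves on the plane blown up at nine points.

Divide $23\times23$ matrices into blocks according to $23=6+8+9$. Factor $g=g_0g_1$ and $h=h_1h_0$, where $g_1$ is block diagonal for $23=14+9$, the matrix $h_1$ is block diagonal for $23=6+8+9$, and
\[
g_0=\begin{pmatrix}1&0&A\\0&1&M\\0&0&1\end{pmatrix},\qquad
h_0=\begin{pmatrix}1&P&A'\\0&1&M'\\0&0&1\end{pmatrix}.
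\]
The entries of $A,M,A',M',P$ are part of a coordinate system on $N_m\times N_m$. Let $\mathcal R$ be the polynomial ring that they generate.

\begin{lemma}\label{exhaust}
The space $\mF_\la$ lies in $\mathcal R$ and contains all elements of $\mathcal R$ of degree at most $\min(a_9,a_{32},a_{40})$.
\end{lemma}
\begin{proof}
Each $C_k$ meets each block of $g_1$ in an initial segment, and each $R_k$ meets each block of $h_1$ in a final segment. So the relevant minors of $g$ and $h$ equal those of $g_0$ and $h_0$. Next, $C_9=\{15,\dots,23\}$, $R_{32}=\{1,\dots,14\}$ and $R_{40}=\{1,\dots,6\}$. Hence $\mF_{\om_9}$ contains the entries of $A$ and $M$, the space $\mF_{\om_{32}}$ contains those of $M'$, and $\mF_{\om_{40}}$ contains those of $P$ and $A'$. Finally, every $\mF_{\om_k}$ contains $1$.
\end{proof}

For a row $x\in\bC^9$ and $1\le i\le9$ let $[x,M]_i$ be the determinant formed by the first $i$ entries of $x$ and of the last $i-1$ rows of the $8\times9$ matrix $M$. For general $M$ the map $x\mapsto([x,M]_i)_i$ is linear, triangular and invertible. From now on $x$ and $y$ denote the first and the last row of $A$, and
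\[
\xi_i=[x,M]_i,\qquad\eta_i=[y,M]_i.
\]
Let $A'_1,\dots,A'_6$ be the rows of $A'$. For general $A'$ and $M'$ the vectors
\[
\bigl([A'_j,M']_i\,/\,[A'_6,M']_i\bigr)_{1\le i\le9},\qquad j=1,\dots,6,
\]
span a six-dimensional subspace $\Lambda\subset\bC^9$. Let $p_1,\dots,p_9\in\bC^9/\Lambda\cong\bC^3$ be the images of the standard basis vectors. Here $\Lambda$ is a general six-dimensional subspace containing $(1,\dots,1)$. Any nine general points of $\bP^2$ have representatives with sum zero. Therefore very general $A'$ and $M'$ give nine very general points $p_i$ of the plane.

\begin{lemma}\label{order}
Let $f\in\mathcal R$ be nonzero, independent of rows $2,\dots,5$ of $A$ and homogeneous of degree $\alpha$ in $x$. Then $\rho(f)\le\alpha$. Equality holds if and only if for general $M,A',M',P$ the polynomial $f$, written in the variables $\xi_i,\eta_i$, is invariant under the substitutions
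\begin{equation}\label{nagata}
\xi_i\mapsto\xi_i+l_i\eta_i,\qquad\eta_i\mapsto\eta_i,\qquad(l_1,\dots,l_9)\in\Lambda.
\end{equation}
\end{lemma}
\begin{proof}
The number $\rho(f)$ is the multiplicity of $f$ at a general point of the projection $Z'$ of $Z$ to the coordinates $x,y,M,A',M',P$. A general point of $Z$ satisfies $gt=th$ for some $t\in T_m$. If $b_1\in B_6$, $b_2\in B_8$, $b_3\in B_9$ are the diagonal blocks of this triangular matrix, then
\[
A=b_1A'b_3^{-1},\qquad M=b_2M'b_3^{-1},
\]
and $b_1,b_2,b_3,A',M',P$ can be chosen freely.

Fix general $A',M',P$. By Gaussian elimination the $B_8\times B_9$-orbit of $M'$ is dense and contains the antidiagonal unit $8\times8$ matrix followed by a zero column. The stabilizer of this matrix contains a torus which scales the nine columns independently. It follows that the pair $(y,M)$ takes a dense set of values.

Now fix $b_2$, $b_3$ and the last row of $b_1$, which fixes $(y,M)$. For any row $x'$ we have $[x'b_3^{-1},b_2M'b_3^{-1}]_i=\chi_i[x',M']_i$ with $\chi_i\neq0$ independent of $x'$. So as the first row of $b_1$ varies, the vector $(\xi_i/\eta_i)_i$ runs over a dense subset of $\Lambda$.

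Thus over a dense open set of values of $y,M,A',M',P$ the closure of $Z'$ is the vector subbundle given by the condition $(\xi_i/\eta_i)_i\in\Lambda$ on $x$. A form of degree $\alpha$ in $x$ has multiplicity at most $\alpha$ along a subbundle, with equality if and only if it is invariant under translations along that subbundle.
\end{proof}

The action~\eqref{nagata} is the one introduced by Nagata. We recall his description of its invariants. The action preserves the degree $d_i$ in each pair $(\xi_i,\eta_i)$. An invariant of degrees $d_1,\dots,d_9$ and of total degree $\alpha$ in $\xi$ has the form
\begin{equation}\label{form}
G\Bigl(\sum_i\frac{\xi_i}{\eta_i}p_i\Bigr)\prod_i\eta_i^{d_i},
\end{equation}
where $G$ is a ternary form of degree $\alpha$. The expression~\eqref{form} is a polynomial if and only if $G$ has degree at most $d_i$ in the direction $p_i$ for each $i$, that is, multiplicity at least $\alpha-d_i$ at the point $p_i$.

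On the blow-up of the plane at the $p_i$ let $H$ be the class of a line, $E_i$ the exceptional classes, and $\Theta=3H-\sum_iE_i$ the anticanonical class. For $k\ge1$ put
\[
\Gamma_k=(12k^2-8k)H-(4k^2-3k)(E_1+\ldots+E_8)-(4k^2-1)E_9.
\]
Since $\Gamma_k=E_9+k(H-3E_9)+(4k^2-3k)\Theta$, we have
\begin{equation}\label{intersect}
\Gamma_k\cdot\Theta=1,\qquad\Gamma_k\cdot\Gamma_{k'}=4(k-k')^2-1.
\end{equation}
The next lemma is a case of a classical fact (\cite{N2}); we include the short proof.

\begin{lemma}\label{nef}
For very general points the class $\Gamma_k+\Theta$ is nef.
\end{lemma}
\begin{proof}
The class $\Theta$ is represented by a smooth cubic, and for very general points the Picard group of the surface restricts injectively to this cubic. So every other irreducible curve meets it. By~\eqref{intersect} and Riemann--Roch, $\Gamma_k$ is effective. As $\Gamma_k\cdot\Theta=1$, we have $\Gamma_k=\Gamma+j\Theta$ with $\Gamma$ an irreducible curve and $j\ge0$. Then $\Gamma^2=-1-2j$, and the adjunction formula forces $j=0$. Thus $\Gamma_k+\Theta$ is a sum of two irreducible curves, and its intersection numbers with them are $0$ and $1$.
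\end{proof}

The entry in row $i$ and column $j$ of the $14\times9$ matrix formed by $A$ and $M$ has weight $\ep_{2i-1}-\ep_{27+2j}$, while the weights of the entries of $A',M',P$ involve only even indices. So a weight vector $f\in\mathcal R$ is homogeneous in each row and each column of this matrix, and these degrees are linear functions of $\wt f$. Let $\alpha$ be the degree in $x$, let $\beta$ be the total degree in $x$ and $y$, and let $\gamma$ be the degree in the ninth column. Define the linear functions
\[
\phi_k=-(24k^2-16k+5)\,\alpha+(4k^2-3k+1)\,\beta+(3k-1)\,\gamma.
\]
The coefficients are chosen so that
\begin{equation}\label{phi}
(\Gamma_k+\Theta)\cdot\Bigl(\alpha H-\sum_i(\alpha-d_i)E_i\Bigr)=\phi_k\Bigl(\alpha,\ \sum_id_i,\ d_9\Bigr).
\end{equation}

\begin{definition}
A nonzero weight vector $f\in\mathcal R$ is \emph{admissible} if it is independent of rows $2,\dots,5$ of $A$ and $\rho(f)=\alpha(f)$.
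\end{definition}

\begin{lemma}\label{nonneg}
For every admissible $f$ and every $k\ge1$ we have $\phi_k(f)\ge0$.
\end{lemma}
\begin{proof}
Give $M,A',M',P$ very general values. By Lemma~\ref{order}, $f$ becomes a nonzero invariant of~\eqref{nagata}. Choose a nonzero multihomogeneous component of it, of degrees $d_1,\dots,d_9$. It has the form~\eqref{form}, so the class $\alpha H-\sum_i(\alpha-d_i)E_i$ is effective. By Lemma~\ref{nef} the number~\eqref{phi} is nonnegative.

We have $\sum_id_i=\beta(f)$. The change of variables from $(x,y)$ to $(\xi,\eta)$ is triangular, so $\xi_9$ and $\eta_9$ enter only through the ninth entries of $x$ and $y$. Hence $d_9\le\gamma(f)$. The coefficient of $\gamma$ in $\phi_k$ is positive, and the lemma follows.
\end{proof}

\begin{lemma}\label{exist}
There are admissible $f_1,f_2,\ldots$ with $\phi_k(f_{k'})=4(k-k')^2$ for all $k,k'\ge1$.
\end{lemma}
\begin{proof}
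Write $\Gamma_{k'}=\alpha H-\sum_im_iE_i$ and put $d_i=\alpha-m_i\geq0$. By~\eqref{intersect},
\[
\binom{\alpha+2}2-\sum_i\binom{m_i+1}2=1.
\]
View the $p_i$ as vectors over the field of rational functions in the entries of $A'$ and $M'$. By linear algebra there is a nonzero form $G$ of degree $\alpha$ over this field with multiplicity at least $m_i$ at each $p_i$. After multiplication by a polynomial in the entries of $A'$ and $M'$, the expression~\eqref{form} becomes an element $f\in\mathcal R$. Lemma~\ref{order} gives $\rho(f)=\alpha$.

The determinants $\xi_9$ and $\eta_9$ are linear in the ninth column, and the other $\xi_i$ and $\eta_i$ do not involve it. So $f$ is homogeneous for our three degrees, with values $(\alpha,\sum_id_i,d_9)$. The variety $Z$ is stable under conjugation by $T_m\times T_m$, so every weight component of $f$ also has multiplicity at least $\alpha$ along $Z$. Let $f_{k'}$ be a nonzero weight component. It is admissible by Lemma~\ref{order}, and~\eqref{phi} and~\eqref{intersect} give $\phi_k(f_{k'})=(\Gamma_k+\Theta)\cdot\Gamma_{k'}=4(k-k')^2$.
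\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The total degree in rows $2,\dots,5$ of $A$ is a nonnegative linear function on $\Delta'_\la$. On the face where it vanishes we have $\rho\le\alpha$ by Lemma~\ref{order}. Hence the convex hull $\Phi_\la$ of the points $(\wt f,\rho(f))$ over admissible $f\in\mF_\la$ is a face of $\Delta'_\la$.

Given $k_0$, let $c$ be the largest of the degrees of $f_1,\dots,f_{k_0}$. If $a_9,a_{32},a_{40}\ge c$, then these polynomials lie in $\mF_\la$ by Lemma~\ref{exhaust}. By Lemma~\ref{nonneg} each equation $\phi_k=0$ defines a face of $\Phi_\la$. By Lemma~\ref{exist}, for $k,k'\le k_0$ this face contains the point given by $f_{k'}$ if and only if $k=k'$. So $\Phi_\la$ has at least $k_0$ faces and at least $\log_2k_0$ vertices. By Proposition~\ref{face} the same is true of $\Delta_{w\la}$, and Proposition~\ref{invariants}(a) completes the proof.
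\end{proof}

\begin{cor}\label{typical}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose that $d_1\ge9$, $d_2-d_1\ge23$, $d_3-d_2\ge8$ and $n-d_3\ge6$. Then there is a $w'\in S_n$ such that $b(X^a_{w'\la})\to\infty$ as $\min(a_{d_1},a_{d_2},a_{d_3})\to\infty$.
\item The proportion of $w'\in S_n$ such that $b(X^a_{w'\la})\to\infty$ as $\min_ia_i\to\infty$ is at least $1-(1-1/46!)^{\lfloor n/46\rfloor}$.
\end{enumerate}
\end{cor}
\begin{proof}
We combine Propositions~\ref{invariants}(a) and~\ref{interval} with the bound on the number of vertices just obtained. For (a), place the four increasing runs of $w$ in the four intervals of positions cut out by $d_1,d_2,d_3$, and fill the remaining positions with $47,\dots,n$. For (b), choose $\lfloor n/46\rfloor$ disjoint intervals of $46$ values. In a uniformly random permutation their relative orders are independent, and each equals $w$ with probability $1/46!$.
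\end{proof}

\begin{remark}
If $a_9,a_{32},a_{40}>0$, then the algebra $\bigoplus_{k\ge0}V^a_{w(k\la)}$ is not finitely generated. Otherwise some Veronese subalgebra would be generated in degree one, and infinitely many of the varieties $X^a_{w(k\la)}$ would be isomorphic.
\end{remark}

\subsection{The case of $\fsl_6$}

We return to Makhlin's permutation $w=[6,4,2,5,3,1]$. Put $c(\la)=\min(a_1,a_2,a_4,a_5)$ and let $\sigma(\la)$ be the set of $i\in\{1,2,4,5\}$ with $a_i=c(\la)$.

\begin{theorem}\label{six}
If $X^a_{w\la}\cong X^a_{w\mu}$ as $N^a$-varieties, then $\sigma(\la)=\sigma(\mu)$.
\end{theorem}
\begin{proof}
We apply Proposition~\ref{face} with $m=3$. Here $N_3\times N_3$ is the open cell in the product of two copies of the flag variety of $\bC^3$, and $\mF_\la$ is the space of sections of the line bundle of multidegree $(a_1,a_2;a_4,a_5)$. The complement of the cell consists of four divisors, cut out by the sections $1\in\mF_{\om_i}$ for $i=1,2,4,5$. The variety $Z$ is the irreducible hypersurface
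\[
Q=g_{1,3}h_{1,2}h_{2,3}-g_{1,2}g_{2,3}h_{1,3}=0.
\]
The spaces $\mF_{\om_1}$ and $\mF_{\om_2}$ have bases $1,g_{2,3},g_{1,3}$ and $1,g_{1,2},g_{1,2}g_{2,3}-g_{1,3}$. Their product contains both $g_{1,3}$ and $g_{1,2}g_{2,3}$, but neither factor does. The same holds for $h$. Hence $Q$ is a section of multidegree $(1,1;1,1)$ which vanishes on none of the four boundary divisors, and its divisor is the closure of $Z$.

It follows that the maximum of $\rho$ on $\mF_\la$ is $c=c(\la)$. It is attained exactly on the products of $Q^c$ with nonzero sections of multidegree $(a_1-c,a_2-c;a_4-c,a_5-c)$. The corresponding face of $\Delta'_\la$ is a translate of the product of the weight polygons of two irreducible $\fsl_3$-modules. Such a polygon is a point, one of two oppositely oriented triangles or a hexagon, according to which coordinates of the highest weight vanish. So the normal fan of $\Delta_{w\la}$ determines $\sigma(\la)$, and Proposition~\ref{invariants}(b) applies.
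\end{proof}

For $\la=(1,1,0,1,1)$ and $\mu=(2,1,0,1,1)$ we recover the main theorem of~\cite{M}. Moreover, $\sigma$ takes all 15 possible values for each of the supports $\{1,2,4,5\}$ and $\{1,\dots,5\}$, and $\sigma(k\la)=\sigma(\la)$. So $X^a_{w\la}$ has no limit as an $N^a$-variety which is independent of the direction in which $\la$ grows. In view of the computations for $n\le5$ reported in~\cite{M}, this is the smallest rank in which that can happen.

\begin{remark}
By Theorems~\ref{twostep} and~\ref{stable}, the number three of growing coordinates in Theorem~\ref{main} cannot be lowered. We make no such claim for the rank. We have not determined the least $n$ for which a single $w\in S_n$ gives infinitely many isomorphism classes, nor the set of all $w$ for which $X^a_{w\la}$ depends only on $d(\la)$.
\end{remark}

\end{document}
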